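\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{plm}{\par\noindent$\lhd$\ }{\hfill$\rhd$\par\medskip}

\newcommand{\T}{\mathbb T}
\newcommand{\Bg}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Axiom A maps are dense under local perturbations\\ in the $C^\infty$ topology}
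\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $C^\infty$ map of an interval or of the circle can be made Axiom~A by an arbitrarily $C^\infty$ small perturbation supported in any nonempty open set which contains the critical points and meets the neutral cycles. For a unimodal map with a nondegenerate critical point and no neutral cycles, any neighborhood of any point in the closure of the critical orbit will do. The main step is to show that every small perturbation is quasisymmetrically conjugate to a small local one.
\end{abstract}

\section{Introduction}

\subsection{The local perturbation problem}

Kozlovski \cite{Koz} proved that Axiom~A maps are $C^k$ dense among unimodal maps. Kozlovski, Shen and van Strien \cite{KSvS} extended this to all maps of an interval or of the circle. Both proofs begin by replacing the given map with an analytic one, so they change it everywhere. The introduction of \cite{Koz} raises the problem of perturbing only near a given point. Here we determine where a perturbation has to be supported in order to produce an Axiom~A map.

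Let $X$ be a compact interval or the circle $\T=\mathbb R/\mathbb Z$. A cycle of $f:X\to X$ is \emph{attracting}, \emph{neutral} or \emph{repelling} if the modulus of its multiplier is less than, equal to or greater than one. Let $\Bg(f)$ be the union of the basins of the attracting cycles.

\begin{definition}
A compact forward invariant set is \emph{expanding} if it is empty or if $|Df^n|>1$ on it for some $n$. The map $f$ satisfies \emph{Axiom}~A if $X\setminus\Bg(f)$ is expanding.
\end{definition}

Such maps have finitely many attracting cycles and form a $C^1$ open set; see \cite{dMvS}.

Let $U$ be an open subset of $X$, and let $C^\infty_c(U)$ be the space of smooth functions on $X$ with support in $U$. If the orbit of $c$ first enters $U$ at time $m$, we call $\{c,f(c),\dots,f^m(c)\}$ the \emph{$U$-segment} of $c$. We will use the following condition.
\begin{itemize}
\item[$(*)$] The critical points outside $U\cup\Bg(f)$ are nondegenerate, and their $U$-segments, when defined, are pairwise disjoint.
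\end{itemize}
It is void if $U$ contains the critical set. Critical points in $U$ may be flat, and there may be infinitely many of them.

\begin{main}\label{A}
Let $f:X\to X$ be a $C^\infty$ map and let $U$ be a nonempty open set satisfying $(*)$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $f+u$ is an Axiom~{\rm A} map of $X$ for some $u\in C_c^\infty(U)$;
\item[\rm(ii)] $U$ meets every neutral cycle, and it meets the orbit $\{f^n(c)\}_{n\ge0}$ of every critical point $c\notin\Bg(f)$;
\item[\rm(iii)] there are $u_n\in C^\infty_c(U)$ tending to $0$ in the $C^\infty$ topology such that each $f+u_n$ is an Axiom~{\rm A} map of $X$.
\end{itemize}
\end{main}

The case $U=X$ is the smooth density theorem of \cite{KSvS}, which we use in the proof. For unimodal maps we obtain:

\begin{corollary}
Let $f$ be a $C^\infty$ unimodal map whose only critical point $c$ is nondegenerate. Suppose that $f$ has no neutral cycles and does not satisfy Axiom~{\rm A}. Then every neighborhood of a point $x$ supports arbitrarily $C^\infty$ small perturbations of $f$ to an Axiom~{\rm A} map if and only if $x$ is in the closure of the orbit of $c$.
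\end{corollary}

There is a version for finite smoothness. For noninteger $r$, the symbol $C^r$ denotes the H\"older class.

\begin{main}\label{B}
Let $f:X\to X$ be a $C^r$ map, let $U$ be a nonempty open set satisfying $(*)$ and {\rm(ii)}, and let $s\ge2$. Assume that $r>s$ if all critical points lie in $U\cup\Bg(f)$, and that $r>5s+1$ otherwise. Then there are $u_n\in C_c^\infty(U)$ tending to $0$ in the $C^s$ topology such that each $f+u_n$ is an Axiom~{\rm A} map of $X$.
\end{main}

We do not obtain the endpoint $s=r<\infty$, and we do not know whether $(*)$ can be omitted.

Both theorems come from a statement about all small perturbations, hyperbolic or not.

\begin{definition}
An open set $U\subset\T$ is \emph{admissible} for a $C^2$ map $f:\T\to\T$ if the points whose orbits avoid $U$ form an expanding set, and the critical points outside $U$ are nondegenerate and have pairwise disjoint $U$-segments.
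\end{definition}

These segments are defined, because an expanding set contains no critical point.

\begin{main}\label{C}
Let $f:\T\to\T$ be a $C^r$ map with nondegenerate critical points, $r<\infty$. Let $U$ be admissible and let $s\ge2$. Assume that $r>s$ if $U$ contains all critical points, and that $r>5s+1$ otherwise. Then for every $\eta>0$ there is $\delta>0$ with the following property.

If $\|\tilde f-f\|_{C^r}<\delta$, then there is a $(1+\eta)$-quasiconformal homeomorphism $\Phi$ of $\mathbb C/\mathbb Z$, preserving $\T$ and $\eta$-close to the identity, such that $\hat f=\Phi\circ\tilde f\circ\Phi^{-1}$ satisfies
\[
\hat f=f\ \text{ on a neighborhood of }\T\setminus U,\qquad \|\hat f-f\|_{C^s}<\eta .
\]
If $f$ and $\tilde f$ are $C^\infty$, then so is $\hat f$.
\end{main}

In particular, if such an $f$ is $C^\infty$ and is structurally stable with respect to perturbations in $C^\infty_c(U)$, then it is $C^\infty$ structurally stable.

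\subsection{Historical remarks}

Density of Axiom~A was proved by Jakobson \cite{Jak} in the $C^1$ topology. In the $C^2$ topology it was proved by Shen \cite{She}, after work of Blokh and Misiurewicz \cite{BM}. In these low smoothness classes one can make use of small bumps placed near the critical orbits. The results in higher smoothness rest on the rigidity of real polynomials. This was established by Graczyk and \'Swi\c atek \cite{GS} and Lyubich \cite{Lyu} for the quadratic family, and its extensions led to \cite{Koz} and \cite{KSvS}. Recently Smania \cite{Sma} proved density in the families $|x|^\ell+c$, for every real $\ell>1$, by real methods.

For an analytic nonrenormalizable unimodal map, a $C^3$ perturbation supported near the critical point appears as an intermediate step in \cite[\S4.5]{Koz}; see also \cite{ALM}. A separate paper on local perturbations of unimodal maps is announced in \cite{Koz}, but we are not aware of its publication. These arguments use the analyticity of the map away from the support of the perturbation.

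The results closest in spirit to Theorem~\ref{C} are the mating theorems of Douady and Hubbard \cite{DH} and, for real analytic maps, of Clark and van Strien \cite{CvS}. They realize a given conjugacy class with a prescribed external map. In Theorem~\ref{C} we prescribe the map itself on a part of the real line, and the maps are only smooth.

Our tools are classical. We use invariant Beltrami coefficients \cite{Sul} and Shishikura's principle that orbits should cross the region of surgery a bounded number of times \cite{Shi}. We also use asymptotically holomorphic extensions \cite{Dyn}, \cite{GSS}, and Moser's iteration with analytic approximations on shrinking strips \cite{Mos}.

\subsection{Strategy of the proof}

We conjugate $\tilde f$ infinitely many times, and each conjugacy brings it closer to $f$ on $Y=\T\setminus U$. Suppose that both maps are nearly holomorphic on a strip of height $\sigma$ and differ by $\eps$ over $Y$. Cutting off this difference near the top of the strip gives a Beltrami coefficient of size $\eps/\sigma$. We spread it by pulling back. Over $U$, where the map is allowed to change, we discard whatever lies outside a thinner strip. As a result the spread coefficient is still of size $\eps/\sigma$, whatever the recurrence of the critical points. This is why Theorem~\ref{C} needs neither real nor complex bounds.

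The corresponding quasiconformal conjugacy does not yet make the error smaller, but it makes the error vary slowly. A slowly varying error can be almost removed by a holomorphic change of coordinate, because the dynamics in $Y$ is expanding. Together the two operations gain a power of $\sigma$, while the strip shrinks only by a constant factor.

Section~\ref{s2} sets up the induction and Section~\ref{s3} performs one step. The theorems are proved in Section~\ref{s4}. The analytic facts we need are collected in the Appendix. On a first reading one may assume that $U$ contains all critical points; then \S\ref{crit1} and \S\ref{crit2} are not needed.

\subsection{Known results and notation}

We use two theorems from one-dimensional dynamics.

\begin{theorem}[Ma\~n\'e \cite{Man}]\label{mane}
Let $f:X\to X$ be $C^2$ and let $\Lambda$ be a compact forward invariant set without critical points, all of whose cycles are repelling. Then $\Lambda$ is expanding, unless $\Lambda=\T$ and $f$ is conjugate to an irrational rotation.
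\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{KSvS}}]\label{kss}
Axiom~{\rm A} maps are dense in $C^\infty(\T,\T)$.
\end{theorem}

We write $z=x+iy\in\mathbb C/\mathbb Z$. For $P\subset\T$ we put
\[
P[h]=\{x+iy:\ x\in P,\ |y|<h\},
\]
and we say that $z$ lies \emph{over} $P$ if $x\in P$. A function $u$ is \emph{symmetric} if $u(\bar z)=\overline{u(z)}$. All maps, functions and Beltrami coefficients constructed on the cylinder will be symmetric. Differences of maps of the same degree are regarded as functions. The Beltrami coefficient of $G$ is $\mu_G=\db G/\partial G$. The Cauchy and Beurling transforms are denoted by $\cP$ and $\cS$; see the Appendix.

\section{Admissible sets and complex extensions}\label{s2}

\subsection{The real picture}

Let $U$ be admissible for a $C^2$ map $f$. Put $Y=\T\setminus U$ and let $Y^t$ be the open $t$-neighborhood of $Y$. Let $\cC$ be the finite set of critical points in $Y$, and let $m_c\geq 1$ be the first entry time of $c\in\cC$ to $U$. Put $A=\max|f'|+2$.

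Given $\varrho>0$, let $I_j(c,i)$ be the open interval with center $f^i(c)$ and radius $j\varrho A^i$, where $1\le j\le8$. The closure of $I_j(c,i)$ is mapped by $f$ into $I_j(c,i+1)$. Put
\[
M_j=\bigcup_{c\in\cC}\ \bigcup_{0\le i<m_c}I_j(c,i),\qquad
N_j=\bigcup_{c\in\cC}\ \bigcup_{0\le i\le m_c}I_j(c,i).
\]

\begin{lemma}\label{real}
There are $b,\varrho,c_0\in(0,1)$ and $\lambda>1$ such that the following holds.
\begin{itemize}
\item[\rm(a)] The set of critical points in $\overline{Y^{3b}}$ is $\cC$. The intervals forming $N_8$ have disjoint closures, $M_8\subset Y^{b/2}$, and each $I_8(c,m_c)$ is disjoint from $\overline{Y^{3b}}$. On $I_8(c,0)$ we have $|f''-f''(c)|<|f''(c)|/4$.
\item[\rm(b)] If $x,\dots,f^{n-1}(x)$ lie in $Z=\overline{Y^{3b}}\setminus M_1$, then $|Df^n(x)|\ge c_0\lambda^n$.
\item[\rm(c)] The set $\T\setminus\overline{Y^b}$ is admissible for every map sufficiently $C^2$ close to $f$.
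\end{itemize}
\end{lemma}

\begin{plm}
Nondegenerate critical points are isolated, so (a) holds if first $b$ and then $\varrho$ is small. Choose $n_1$ such that $|Df^{n_1}|>2$ at the points whose orbits stay in $Y$. By compactness, if $b$ is small and $n_2\ge n_1$ is large, then $|Df^{n_1}(x)|>2$ whenever $x,\dots,f^{n_2}(x)\in\overline{Y^{3b}}$. Since $|f'|$ is bounded away from zero on $Z$, this gives (b). It also shows that, for a nearby map, the maximal forward invariant subset of $\overline{Y^b}$ is expanding. The points of $\cC$ and their segments persist by (a). This proves (c).
\end{plm}

\subsection{Asymptotically holomorphic extensions}

From now until the end of \S\ref{proofC} we are in the setting of Theorem~\ref{C}, and $\tilde f$ lies in a small fixed $C^r$ neighborhood of $f$. The letter $C$ and the symbols $O$, $o$ refer to bounds which depend only on $f,U,r,s$. The number $\sigma>0$ is always small enough in terms of these data, and
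\[
\ell=\log(1/\sigma).
\]

Let $k$ be a Schwartz function such that $\int k(\tau)e^{i\xi\tau}d\tau$ is real and equals $e^{-\xi}$ near $\xi=0$. Then $k(-\tau)=\overline{k(\tau)}$ and $\int\tau^nk(\tau)\,d\tau=i^n$ for all $n\geq0$. Using a lift of $f$, put
\[
F(x+iy)=\int_{\mathbb R} f(x+y\tau)\,k(\tau)\,d\tau,
\]
and define $\tilde F$ from $\tilde f$ in the same way. These are symmetric $C^r$ extensions. We have $2\db F=\int f'(x+y\tau)(1+i\tau)k(\tau)\,d\tau$, and all moments of $(1+i\tau)k$ vanish. By Taylor's formula,
\begin{equation}\label{ah}
|\db F|+|\db\tilde F|\le C|y|^{r-1}.
\end{equation}
The second order Taylor polynomial of $F$ at a real point is that of $f$, evaluated at the complex variable. The same is true for $\tilde F$ and $\tilde f$.

\begin{lemma}\label{qr}
There is $y_0\in(0,1/2)$, independent of $\tilde f$, such that $\tilde F$ maps $\T[y_0]$ into $\T[1]$ and is quasiregular there with $|\mu_{\tilde F}|\le1/2$. Moreover,
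$\|u\circ\tilde F\|_{L^n(\T[y_0])}\le C\|u\|_{L^{3n}(\T[1])}$ for all $n\ge1$.
\end{lemma}

\begin{plm}
Near a critical point $\tilde c$ of $\tilde f$, the differential $D\tilde F(z)$ is multiplication by $\tilde f''(\tilde c)(z-\tilde c)$, up to an error $o(|z-\tilde c|)$. The error is uniform because $r>2$. Near other real points the differential is close to multiplication by a nonzero constant. Hence on a thin strip $|\mu_{\tilde F}|\le1/2$, and the Jacobian $J$ satisfies $\int J^{-1/2}\le C$.

Integrating along segments shows that $\tilde F$ is injective on small quarter-disks centered at the critical points, and on small disks elsewhere. So it has bounded multiplicity on the strip. Therefore the image of the area measure has a density $\rho$ with $\int\rho^{3/2}\le C\int J^{-1/2}\le C$. H\"older's inequality gives the last assertion.
\end{plm}

The map
\[
\phi=F-\cP\bigl(1_{\T[2\sigma]}\,\db F\bigr)
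\]
is holomorphic on $\T[2\sigma]$, and $|\phi-F|\le C\sigma^r\ell$ by \eqref{ah} and \eqref{P1}. On the disk of radius $2\sigma$ about a real point it differs by $o(\sigma^2)$ from the second order Taylor polynomial of $f$. By Cauchy's estimates, on $\T[\sigma]$ we have
\begin{equation}\label{phi}
\phi(z)=f(x)+if'(x)y+O(\sigma^2),\quad \phi'(z)=f'(x)+O(\sigma),\quad \phi''(z)=f''(x)+o(1).
\end{equation}

\subsection{Stages of the induction}

We fix exponents as follows.
\begin{itemize}
\item If $\cC=\emptyset$, let $\iota=0$, and choose $q\in(s,r)$ and $L\in(1,q/s)$.
\item If $\cC\ne\emptyset$, let $\iota=1$ and $L=5$, and choose $q\in(5s,r-1)$.
\end{itemize}
In both cases $q>\max(L,2+\iota)$ and $q+\iota<r$. Choose $p\ge8$ large, and then $K>1$ close to $1$, so that
\begin{equation}\label{exps}
\frac{r-1}{K}+1-\frac2p>q+\iota,\qquad K^2<L,\qquad K^2Ls<q,
\end{equation}
and so that Theorem~\ref{boj} applies with the exponent $18p$. Put
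\[
\Omega_{t,\sigma}=Y^t[\sigma]\cup\T[\sigma^L],\qquad
\|u\|_{t,\sigma}=\sup_{Y^t[\sigma]}|u|+\sigma^{-1}\sup_{M_2[\sigma]}|u| .
\]
A supremum over the empty set is zero.

\begin{definition}
A \emph{stage} is a triple $(\sigma,t,\Phi)$, where $b\le t\le2b$ and $\Phi$ is a symmetric $K$-quasiconformal homeomorphism of the cylinder with $|\Phi-\id|\le y_0/2$, such that the map $G=\Phi\circ\tilde F\circ\Phi^{-1}$ satisfies
\begin{gather}
|\mu_G|\le2\,|\mu_{\tilde F}|\circ\Phi^{-1}\quad\text{a.e.\ on }\Omega=\Omega_{t,\sigma},\label{S1}\\
E:=\|G-F\|_{t,\sigma}\le\sigma^q.\label{S2}
\end{gather}
\end{definition}

The map $G$ is quasiregular on $\T[y_0/2]$. We approximate it by a map $g$ which is holomorphic on $\Omega$, and we record the errors of both approximations:
\[
g=G-\cP(1_\Omega\,\db G),\qquad
\omega=\sigma^{-\iota}\Bigl(\sup_\Omega|G-g|+\sup_{\T[\sigma]}|F-\phi|\Bigr).
\]

\begin{lemma}\label{almost}
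At any stage the map $G$ is $K^{-2}$-H\"older on $\T[y_0/2]$ with constant $C$, and
\[
\|u\circ G\|_{L^8(\Omega)}\le C\|u\|_{L^{216}},\qquad
\|\db G\|_{L^p(\Omega)}\le\sigma^{q-1},\qquad \omega=o(\sigma^q).
\]
If $f$ and $\tilde f$ are $C^\infty$, then $\omega\le C_n\sigma^n$ for every $n$, where $C_n$ may depend on $\tilde f$.
\end{lemma}

\begin{plm}
By Theorem~\ref{boj}, the maps $\Phi^{\pm1}$ are $K^{-1}$-H\"older, and their Jacobians are bounded in $L^{3/2}(\T[2])$. So composition with $\Phi^{\pm1}$, like composition with $\tilde F$, is bounded from $L^{3n}$ to $L^n$ on the strips in question. This gives the first two assertions.

We have $|\mu_{\tilde F}|\,|D\tilde F|\le2|\db\tilde F|$, and $|\im\Phi^{-1}|\le C\sigma^{1/K}$ on $\Omega$. The chain rule, \eqref{S1} and \eqref{ah} now give
\[
|\db G|\le C\sigma^{(r-1)/K}\,\bigl(|D\Phi|\circ\tilde F\circ\Phi^{-1}\bigr)\,|D\Phi^{-1}|\quad\text{a.e.\ on }\Omega .
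\]
Each of the last two factors is bounded in $L^{2p}$, so $\|\db G\|_{L^p(\Omega)}\le C\sigma^{(r-1)/K}$. By \eqref{P1}, $|G-g|\le C\sigma^{(r-1)/K+1-2/p}$. The remaining estimates follow from \eqref{exps}. For $C^\infty$ maps, \eqref{ah} holds with any exponent in place of $r$, and the same computation applies with $K$ and $p$ unchanged.
\end{plm}

\section{Quasiconformal deformation}\label{s3}

Fix a number $R$ larger than $8/c_0^2$, than $2A$, and than every $A^{m_c}$. Put
\[
h_j=R^{-j}\sigma,\qquad \sigma_+=h_5,\qquad t_+=t-2\sqrt\sigma,\qquad
\gamma=\tfrac12\min\bigl(\tfrac1{16},\,q-2-\iota\bigr).
\]
This section is devoted to the following statement.

\begin{theorem}\label{step}
Let $(\sigma,t,\Phi)$ be a stage. There is a symmetric $(1+\sigma)$-quasiconformal homeomorphism $H$ of the cylinder with $|H-\id|\le C(E+\omega)\ell$ such that $G_+=H\circ G\circ H^{-1}$ satisfies
\begin{gather}
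|\mu_{G_+}|\le(1+\sigma)\,|\mu_G|\circ H^{-1}\quad\text{a.e.\ on }\Omega_{t_+,\sigma_+},\label{T1}\\
\|G_+-F\|_{t_+,\sigma_+}\le\sigma^\gamma E+C\omega.\label{T2}
\end{gather}
\end{theorem}

We put
\[
e=\phi-g,\qquad \eps=E+2\omega,\qquad \kappa=\eps/\sigma .
\]
The function $e$ is holomorphic on $Y^t[\sigma]$, and $\|e\|_{t,\sigma}\le\eps\le2\sigma^q$. On $Y^t[\sigma]$ we also have
\begin{equation}\label{G}
G(z)=\phi(z)+O(\sigma^q)=f(x)+if'(x)y+O(\sigma^2).
\end{equation}
To first order, conjugation by $\id+\alpha$ changes $\phi$ by
\[
\cL\alpha=\alpha\circ\phi-\phi'\,\alpha .
\]
In \S\S\ref{crit1}--\ref{cohom} we solve $\cL\alpha=e$ approximately. In \S\ref{nonlin} we turn $\alpha$ into $H$.

\subsection{Removing the error along the critical segments}\label{crit1}

If $\cC=\emptyset$, put $a_0=0$ and skip this subsection. We need a holomorphic substitute for a cutoff function.

\begin{lemma}\label{cut}
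Let $2\le j\le8$. There is a smooth symmetric function $\psi$, independent of $\sigma$, which is supported over $N_j$, equals $1$ over $N_{j-1}$, and has the following property. If $h\le\sigma$ and $u$ is bounded and holomorphic on $N_j[h]$, then there is a holomorphic function $\hat u$ on $\T[h]$ with $|\hat u-\psi u|\le\sigma^4\sup|u|$.
\end{lemma}

\begin{plm}
Take $\psi_0\in C_c^\infty(N_j)$ equal to $1$ on $N_{j-1}$, and put $\psi=\sum_{n\le4}\psi_0^{(n)}(x)(iy)^n/n!$. Then $\db\psi=O(y^4)$. By \eqref{P1} we can take $\hat u=\psi u-\cP(1_{\T[h]}\,u\,\db\psi)$.
\end{plm}

\begin{lemma}\label{first}
There is a holomorphic function $a_0$ on $\T[h_1]$ such that $|a_0|\le C\eps$, and $|e-\cL a_0|\le C\eps\sigma^4$ on $M_7[h_2]$.
\end{lemma}

\begin{plm}
Fix $c\in\cC$ and put $Q_{j,i}=I_j(c,i)[A^ih_1]$. By \eqref{phi}, $\phi(Q_{j,i})\subset Q_{j,i+1}$. For $0<i<m_c$, the derivative $\phi'$ is bounded away from zero on $Q_{8,i}$. In $Q_{8,0}$ it has a single zero $c'=c+O(\sigma)$. This zero is real, and $|\phi'(z)|\ge|z-c'|/C$ on $Q_{8,0}$.

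Let $u$ be a real constant $\tau$ on $Q_{8,m_c}$, and define $u$ on $Q_{8,i}$ for $i=m_c-1,\dots,0$ by
\[
u=(u\circ\phi-e)/\phi' .
\]
The value $u(\phi(c'))$ is an affine function of $\tau$ whose slope is bounded away from zero. Choose $\tau$ so that $u(\phi(c'))=e(c')$. Then $u$ has no pole at $c'$.

Since $|e|\le\eps\sigma$ on $M_2[\sigma]$, we have $\tau=O(\eps\sigma)$. It follows that for $i\ge1$ the function $u$ is $O(\eps)$ on $Q_{8,i}$ and $O(\eps\sigma)$ on $Q_{2,i}$. So the numerator $u\circ\phi-e$ is $O(\eps)$ on $Q_{8,0}$ and $O(\eps\sigma)$ on $Q_{2,0}$. Hence $u=O(\eps)$ on $Q_{8,0}$ outside the disk $|z-c'|<h_1/2$. By the maximum principle this also holds inside the disk.

Doing this for every $c$, we obtain a function $u=O(\eps)$ on $N_8[h_1]$ with $\cL u=e$ on $M_8[h_2]$. Let $a_0=\hat u$ be given by Lemma~\ref{cut} with $j=8$.
\end{plm}

\subsection{The Beltrami coefficient}

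Put $e_1=e-\cL a_0$. This function is holomorphic and $O(\eps)$ on $Y^t[h_2]$. Let
\[
W=Y^t\setminus\overline{M_2},\qquad
\Delta=W[h_2]\cup Y^t[h_4]\cup\T[\sigma^L]\subset\Omega .
\]
Let $\theta=\theta(y)$ be a smooth even function with values in $[0,1]$, equal to $1$ for $|y|\le h_3$ and to $0$ for $|y|\ge2h_3$, with $|\theta'|\le C/\sigma$. Put
\[
\nu=1_{W[h_2]}\ e_1\,\db\theta/\phi' .
\]
Then $|\nu|\le C\kappa$, and $\nu$ vanishes unless $h_3\le|y|\le2h_3$. We pull back by the conformal part of $DG$, that is, by the operator
\[
G^\#u=(u\circ G)\ \overline{\partial G}/\partial G .
\]
Define $\mu=-\sum_{n\ge0}(1_\Delta G^\#)^n\nu$. The $n$th term has modulus $|\nu(G^n(z))|$ if $z,\dots,G^{n-1}(z)\in\Delta$, and it vanishes otherwise.

\begin{lemma}\label{mu}
The series has a bounded number of nonzero terms at each point. We have $|\mu|\le C\kappa$, the function $\mu$ vanishes outside $\Delta$ and for $|y|>4h_3/c_0$, and
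\begin{equation}\label{inv}
\mu=G^\#\mu-\nu\quad\text{a.e.\ on }\Delta .
\end{equation}
\end{lemma}

\begin{plm}
Fix $n_*$ with $c_0\lambda^{n_*}>2R$. Let $z=x+iy\in\Delta$ with $|y|\ge h_3$, so that $z\in W[h_2]$. Suppose that $n\le n_*$ and $z,\dots,G^{n-1}(z)\in W[h_2]$. By \eqref{G},
\[
G^n(z)=f^n(x)+iDf^n(x)\,y+O(\sigma^2),
\]
and the points $x,\dots,f^{n-1}(x)$ lie in $Z$. Lemma~\ref{real}(b) gives
\[
|\im G^n(z)|\ge\tfrac12c_0\lambda^n|y| .
\]
So the orbit leaves $W[h_2]$ within $n_*$ steps. At that moment its height is at least $c_0h_3/2>h_4>\sigma^L$, so it leaves $\Delta$ as well.

Thus an orbit leaves $\Delta$ at most $n_*$ steps after its first visit to $\{\nu\ne0\}$. This bounds the number of nonzero terms, and \eqref{inv} follows. If $|y|>4h_3/c_0$, then the height stays above $2h_3$ until the orbit leaves $\Delta$, so $\mu(z)=0$.
\end{plm}

Put $\alpha_1=\cP\mu$. By \eqref{P1} and \eqref{P2},
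\begin{equation}\label{al}
|\alpha_1|\le C\eps\ell,\qquad
|\alpha_1(z)-\alpha_1(z')|\le C\kappa\, d\log(1/d)\quad\text{if }|z-z'|\le d\le1/3 .
\end{equation}

\subsection{The effect on the critical segments}\label{crit2}

If $\cC=\emptyset$, put $a_1=0$ and skip this subsection. Otherwise recall that $L=5$ and $q>10$.

\begin{lemma}\label{second}
There is a holomorphic function $a_1$ on $\T[h_1]$ such that $|a_1|+|a_1'|\le C\eps$, and $|\alpha_1-a_1|\le C\eps\sigma^{3/2}\ell$ on $N_5[h_1]$.
\end{lemma}

\begin{plm}
Let $z\in\Delta$ lie over $I_7(c,i)$. By \eqref{G}, as long as its orbit stays in $\Delta$, it passes over $I_7(c,i+1),\dots,I_7(c,m_c)$. Let $S$ be the set of such points $z$ for which $z,\dots,G^{m_c-i}(z)$ all lie in $\Delta$. By Lemma~\ref{first}, $|\nu|\le C\eps\sigma^3$ over $M_7$. Hence $|\mu|\le C\eps\sigma^3$ at the points over $N_7$ which are not in $S$.

We claim that $S$ has area at most $C\sigma^5\ell$. Over $I_7(c,m_c)$ the set $\Delta$ has height $\sigma^5$. Over $I_7(c,i)$ with $0<i<m_c$ we have $|\im\phi(z)|\ge|y|/C$. Since $G=\phi+O(\sigma^q)$, backward induction shows that the points of $S$ over $I_7(c,i)$ have $|y|\le C\sigma^5$ if $i\ge1$, and satisfy $|\im\phi|\le C\sigma^5$ if $i=0$. Over $I_7(c,0)$ and for fixed $y\ne0$, the derivative
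\[
\partial_x\im\phi(x+iy)=\int_0^y\re\phi''(x+i\tau)\,d\tau
\]
has constant sign and modulus at least $|y|/C$. So the corresponding horizontal section of $S$ has length at most $\min(1,C\sigma^5/|y|)$. Integration in $y$ proves the claim.

Let $\mu_0$ be the restriction of $\mu$ to the points over $N_7$. By \eqref{P1},
\[
|\cP\mu_0|\le C\kappa(\sigma^5\ell)^{1/2}+C\eps\sigma^4\ell\le C\eps\sigma^{3/2}\ell .
\]
The function $v=\cP(\mu-\mu_0)$ is holomorphic over $N_7$. On $N_6[\sigma]$ it satisfies $|v|+|v'|\le C\|\mu\|_{L^1}\le C\eps$. Let $a_1=\hat v$ be given by Lemma~\ref{cut} with $j=6$ and $h=\sigma$. It differs by $O(\eps\sigma^4)$ from the $C\eps$-Lipschitz function $\psi v$. Cauchy's estimate gives $|a_1'|\le C\eps$ on $\T[h_1]$.
\end{plm}

\subsection{The remaining error varies slowly}

On $Y^t[h_3]$ put $e_2=e_1-\cL(\alpha_1-a_1)$. By \eqref{al} and Lemmas~\ref{first} and~\ref{second},
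\begin{equation}\label{e2}
|e_2|\le C\eps\ell\ \text{ on }Y^t[h_3],\qquad
|e_2|\le C\eps\sigma^{3/2}\ell\ \text{ on }M_5[h_3].
\end{equation}

\begin{lemma}\label{slow}
Let $x_0\in Y^{t-\sqrt\sigma}\setminus M_4$. If $z\in\T[h_3]$ and $|z-x_0|\le3\sigma^{7/8}$, then
\[
|e_2(z)-e_2(x_0)|\le C\eps\sigma^{1/8}\ell .
\]
\end{lemma}

\begin{plm}
Let $B$ be the disk of radius $\sigma^{3/4}$ about $x_0$, and put $B_1=B\cap\T[h_2]\subset W[h_2]$. We will compare $e_1-\cL\alpha_1$ with a function which is holomorphic on all of $B$.

On $B_1$ consider
\[
\rho_1=\theta e_1-\alpha_1\circ G+\phi'\alpha_1 .
\]
By the chain rule and \eqref{inv},
\begin{align*}
\db\rho_1&=\phi'\nu-\partial G\cdot G^\#\mu-(\cS\mu\circ G)\,\db G+\phi'\mu\\
&=(\phi'-\partial G)\,G^\#\mu-(\cS\mu\circ G)\,\db G .
\end{align*}
Here $\phi'-\partial G=e'-\cS(1_\Omega\db G)$, and $|e'|\le C\kappa\le C\sigma^{q-1}$ on $B_1$. By Lemma~\ref{almost}, the functions $\phi'-\partial G$ and $\db G$ are $O(\sigma^{q-1})$ in $L^8(B_1)$, and $\cS\mu\circ G$ is $O(\kappa)$ in $L^8(B_1)$. Since $q>2$,
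\begin{equation}\label{L4}
\|\db\rho_1\|_{L^4(B_1)}\le C\kappa\sigma^{q-1}\le C\eps .
\end{equation}

Let $T(z)=f(x_0)+f'(x_0)(z-x_0)$. On $B_2=B\cap\{|y|>h_2/2\}$ consider
\[
\rho_2=-\alpha_1\circ T+f'(x_0)\,\alpha_1 .
\]
As $|f'(x_0)|\ge c_0$ and $R>8/c_0^2$, both $B_2$ and $T(B_2)$ lie in $\{|y|>4h_3/c_0\}$. So $\rho_2$ is holomorphic by Lemma~\ref{mu}. On $B_1$ we have $G=T+O(\sigma^{3/2})$ and $\phi'=f'(x_0)+O(\sigma^{3/4})$, and $\theta=0$ on $B_2$. Therefore \eqref{al} gives
\[
|\rho_1-\rho_2|\le C\eps\sigma^{1/2}\ell\quad\text{on }B_1\cap B_2 .
\]

Glue the two functions by putting $\rho=\vartheta\rho_1+(1-\vartheta)\rho_2$ on $B$. Here $\vartheta(y)$ is a cutoff equal to $1$ for $|y|\le2h_2/3$ and to $0$ for $|y|\ge3h_2/4$, with $|\vartheta'|\le C/\sigma$. Then $\db\rho$ vanishes outside $B_1$, and on $B_1$ it equals $\vartheta\,\db\rho_1+O(\eps\sigma^{-1/2}\ell)$. By \eqref{L4} and \eqref{P1},
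\[
|\cP(1_B\db\rho)|\le C\eps\sigma^{1/2}\ell^2 .
\]
The function $\rho-\cP(1_B\db\rho)$ is holomorphic and $O(\eps\ell)$ on $B$. By Cauchy's estimate its values at $z$ and $x_0$ differ by at most $C\eps\ell\sigma^{7/8-3/4}$. Hence
\[
|\rho_1(z)-\rho_1(x_0)|\le C\eps\sigma^{1/8}\ell .
\]
Finally, by \eqref{G} and \eqref{al}, we have $e_2=\rho_1+\cL a_1+O(\eps\sigma\ell)$ on $B\cap\T[h_3]$. The function $\cL a_1$ is $C\eps$-Lipschitz there. The lemma follows.
\end{plm}

\subsection{Removing a slowly varying error}\label{cohom}

\begin{lemma}\label{third}
There is a holomorphic function $a_2$ on $\T[\sigma]$ such that $|a_2|\le C\eps\ell$ and
\[
|e_2-\cL a_2|\le C\eps\sigma^{1/16}\ell\ \text{ on }Y^{t_+}[h_3],\qquad
|\cL a_2|\le C\eps\sigma^4\ \text{ on }M_2[h_3].
\]
\end{lemma}

\begin{plm}
Choose equally spaced nodes on $\T$, with spacing between $\sigma^{7/8}$ and $2\sigma^{7/8}$. Let $w$ be the real piecewise linear function which equals $e_2$ at the nodes in $Y^{t-\sqrt\sigma}\setminus M_4$ and vanishes at the other nodes. It vanishes outside $Y^t\setminus M_3$, it is $O(\eps\ell)$, and its Lipschitz constant is $O(\eps\sigma^{-7/8}\ell)$. Moreover,
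\begin{equation}\label{w}
|e_2(x+iy)-w(x)|\le C\eps\sigma^{1/8}\ell\quad\text{on }Y^{t_+}[h_3].
\end{equation}
To see this, compare $e_2(x+iy)$ with the value of $w$ at each of the two nodes adjacent to $x$. Use Lemma~\ref{slow} if the node is outside $M_4$, and \eqref{e2} if it is in $M_4$.

Let $\chi:\T\to[0,1]$ be a fixed smooth function, supported in the interior of $Z$ and equal to $1$ on $Y^{2b}\setminus M_2$. Put $v=\chi/f'$ and $\cT u=v\cdot(u\circ f)$. Then $\cT^nu=v_n\cdot(u\circ f^n)$, where $v_n=\prod_{j<n}v\circ f^j$. By Lemma~\ref{real}(b),
\[
|v_n|\le C\lambda^{-n},\qquad |v_n\,Df^n|\le1 .
\]
Consequently
\[
|v_n'|\le\sum_{j<n}|v_j\,Df^j|\ |v'\circ f^j|\ |v_{n-j-1}\circ f^{j+1}|\le C .
\]
So $\cT^n$ has norm $O(\lambda^{-n})$ on bounded functions and norm $O(1)$ on Lipschitz functions.

Put $\beta=-\sum_{n\ge0}\cT^n(w/f')$. Then $|\beta|\le C\eps\ell$. Bounding a minimum by the geometric mean, we obtain
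\begin{equation}\label{hol}
|\beta(x)-\beta(x')|\le C\eps\ell\sum_{n\ge0}\min\bigl(\lambda^{-n},\sigma^{-7/8}|x-x'|\bigr)
\le C\eps\ell\,\sigma^{-7/16}|x-x'|^{1/2}.
\end{equation}
We have $\beta=\cT\beta-w/f'$. Since $w=0$ on $N_3$ and $\chi=0$ on $I_3(c,m_c)$, backward induction along each segment shows that $\beta=0$ on $N_3$. Therefore
\begin{equation}\label{coh}
\beta\circ f-f'\beta=w\quad\text{on }Y^{2b}.
\end{equation}
Indeed, both sides vanish on $M_3$, and $\chi=1$ on the rest of $Y^{2b}$.

Now let
\[
a_2(z)=\frac1{\sigma\sqrt\pi}\int_{\mathbb R}\beta(\xi)\exp\bigl(-(z-\xi)^2/\sigma^2\bigr)\,d\xi .
\]
The kernel has integral $1$. For $|y|\le\sigma$ its modulus is at most $3$ times its value at $y=0$. By \eqref{hol}, $a_2(x+iy)=\beta(x)+O(\eps\sigma^{1/16}\ell)$ on $\T[\sigma]$. Together with \eqref{phi}, \eqref{hol}, \eqref{coh} and \eqref{w}, this gives the first estimate. Since $\beta=0$ on $N_3$, we have $|a_2|\le\eps\sigma^4$ on $N_2[\sigma]$. This gives the second.
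\end{plm}

\subsection{Construction of the conjugacy}\label{nonlin}

\begin{proof}[Proof of Theorem~\ref{step}]
Put $a=a_0-a_1+a_2$ and $\alpha=\alpha_1+a$. The function $a$ is holomorphic and $O(\eps\ell)$ on $\T[h_1]$, so $|a'|\le C\kappa\ell$ on $\T[h_1/2]$. Since $e-\cL\alpha=e_2-\cL a_2$, Lemma~\ref{third} and \eqref{e2} give
\begin{equation}\label{lin}
\|e-\cL\alpha\|_{t_+,\sigma_+}\le C\eps\sigma^{1/16}\ell .
\end{equation}

Let $H_1=\id+\alpha_1+O(\kappa^2)$ be the homeomorphism with Beltrami coefficient $\mu$ given by Theorem~\ref{mrm}. Let $H_2=\id+\theta_1a$, where $\theta_1(y)$ is an even cutoff equal to $1$ for $|y|\le h_1/4$ and to $0$ for $|y|\ge h_1/2$, with $|\theta_1'|\le C/\sigma$. Then $|DH_2-I|\le C\kappa\ell$. So $H_2$ is a diffeomorphism of the cylinder, and it is conformal on $\T[h_1/4]$. Put
\[
H=H_2\circ H_1 .
\]
Since $\kappa\ell=o(\sigma)$, this map is $(1+\sigma)$-quasiconformal. Since $\kappa^2\le2\eps\sigma^{q-2}$, we have $|H-\id|\le C\eps\ell$. In particular $|H-\id|=o(\sigma^L)$. Also $\mu_H=\mu$ on $\T[h_2]$.

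\emph{The dilatation.} Let $z\in H^{-1}(\Omega_{t_+,\sigma_+})$. Then $z\in Y^t[h_4]\cup\T[\sigma^L]$, and on this set $\mu=G^\#\mu$ by \eqref{inv}. Moreover $G(z)\in\T[h_2]$. For $z\in Y^t[h_4]$ this follows from \eqref{G}. For $z\in\T[\sigma^L]$ it follows from Lemma~\ref{almost} and the inequality $K^2<L$. So $\mu_H=\mu$ at both $z$ and $G(z)$.

Let $\mathsf M_\xi$ denote the real linear map $\zeta\mapsto\zeta+\xi\bar\zeta$. The identity $\mu=G^\#\mu$ says that
\[
\mathsf M_{\mu(G(z))}\circ\partial G(z)=\partial G(z)\circ\mathsf M_{\mu(z)},
\]
where $\partial G(z)$ acts by multiplication. Hence for a.e.\ such $z$, up to conformal factors on the left and on the right,
\[
DG_+(H(z))=\mathsf M_{\mu(z)}\,\mathsf M_{\mu_G(z)}\,\mathsf M_{\mu(z)}^{-1}
=\mathsf M_{\mu_G(z)}+O\bigl(\kappa\,|\mu_G(z)|\bigr).
\]
It follows that $|\mu_{G_+}(H(z))|\le(1+C\kappa)|\mu_G(z)|$. This proves \eqref{T1}.

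\emph{The new error.} Put $\eps'=\eps\sigma^{q-2}$. If two points of $\T[h_1/2]$ are at distance $O(\sigma^q\ell)$, then the values of $\alpha_1$ at these points differ by $O(\kappa\sigma^q\ell^2)=O(\eps')$, and so do the values of $a$. Therefore
\[
H=\id+\alpha+O(\eps')\ \text{ on }\T[h_2],\qquad H^{-1}=\id-\alpha+O(\eps')\ \text{ on }\T[h_3].
\]
Let $z\in Y^{t_+}[\sigma_+]$ and $\zeta=H^{-1}(z)$. We have $g=\phi-e$ and $|\zeta-z|\le C\eps\ell$. Between $z$ and $\zeta$ we have $|\phi''|\le C$ and $|e'|\le C\kappa$. Thus
\[
G(\zeta)=g(\zeta)+O(\sigma^\iota\omega)=\phi(z)-e(z)-\phi'(z)\alpha(z)+O(\eps'+\sigma^\iota\omega).
\]
In particular $G(\zeta)=\phi(z)+O(\sigma^q\ell)$. Applying $H$ and using $|\phi-F|\le\sigma^\iota\omega$, we obtain
\[
G_+(z)-F(z)=\cL\alpha(z)-e(z)+O(\eps'+\sigma^\iota\omega).
\]
By \eqref{lin},
\[
\|G_+-F\|_{t_+,\sigma_+}\le C\eps\bigl(\sigma^{1/16}\ell+\sigma^{q-2-\iota}\bigr)+C\omega .
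\]
Since $\eps=E+2\omega$, this implies \eqref{T2}.
\end{proof}

\section{Local density of Axiom A}\label{s4}

\subsection{Localization of a perturbation}\label{proofC}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\sigma_0$ be small, and put
\[
\sigma_j=R^{-5j}\sigma_0,\qquad t_0=2b,\qquad t_{j+1}=t_j-2\sqrt{\sigma_j}.
\]
Then $t_j\ge b$ for all $j$. Choose $\delta$ so small that $\|\tilde f-f\|_{C^r}<\delta$ implies $|\tilde F-F|\le\sigma_0^{q+2}$ on $\T[\sigma_0]$. Then $(\sigma_0,t_0,\Phi_0)$ with $\Phi_0=\id$ is a stage.

Given the stage $(\sigma_j,t_j,\Phi_j)$, let $H_j$ be provided by Theorem~\ref{step} and put $\Phi_{j+1}=H_j\circ\Phi_j$. We attach the index $j$ to all objects of the $j$th stage. The dilatation of $\Phi_{j+1}$ is at most $\prod_i(1+\sigma_i)$, and $|\Phi_{j+1}-\id|\le C\sum_i\sigma_i^q\ell_i$. As $\sigma_0\to0$, these bounds tend to $1$ and $0$ respectively. By induction using \eqref{T1} and the inclusion $H_j^{-1}(\Omega_{j+1})\subset\Omega_j$, condition \eqref{S1} holds with the factor $\prod_{i\le j}(1+\sigma_i)\le2$. By \eqref{T2} and Lemma~\ref{almost},
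\begin{equation}\label{rec}
E_{j+1}\le\sigma_j^\gamma E_j+C\omega_j\le\sigma_{j+1}^q .
\end{equation}
So for small $\sigma_0$ we obtain a stage for every $j$.

The maps $\Phi_j$ converge uniformly to a symmetric quasiconformal homeomorphism $\Phi$. It is $(1+\eta)$-quasiconformal and $\eta$-close to the identity if $\sigma_0$ is small. On $\T$ the maps $G_j$ converge to $\hat f=\Phi\circ\tilde f\circ\Phi^{-1}$. Since $E_j\to0$, we have $\hat f=f$ on $Y^b$.

It remains to estimate $\hat f-f$. The function $u_j=g_j-\phi_j$ is holomorphic on $\T[\sigma_j^L]$ and differs there from $G_j-F$ by at most $\omega_j$. So $u_j\to\hat f-f$ on $\T$, and $|u_0|\le\sigma_0^q$. Since $G_j$ is $K^{-2}$-H\"older, on $\T[\sigma_{j+1}^L]$ we have
\begin{equation}\label{diff}
|u_{j+1}-u_j|\le C\bigl((E_j+\omega_j)\ell_j\bigr)^{1/K^2}+\omega_j+\omega_{j+1}\le C\sigma_j^{q/K^2}\ell_j .
\end{equation}
A holomorphic function $u$ on $\T[h]$, with $h\le 1$, satisfies $\|u\|_{C^s(\T)}\le Ch^{-s}\sup|u|$. Therefore
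\[
\|\hat f-f\|_{C^s}\le C\sum_{j\ge0}\sigma_j^{q/K^2-Ls}\,\ell_j .
\]
The exponent is positive by \eqref{exps}, so the sum tends to $0$ with $\sigma_0$.

Finally, let $f$ and $\tilde f$ be $C^\infty$, and fix $n$. Then $\omega_j\le C_n\sigma_j^n$. The first inequality in \eqref{rec} gives
\[
\sigma_{j+1}^{-n}E_{j+1}\le R^{5n}\sigma_j^\gamma\cdot\sigma_j^{-n}E_j+C_n' .
\]
Since $R^{5n}\sigma_j^\gamma\to0$, the sequence $\sigma_j^{-n}E_j$ is bounded. By the first inequality in \eqref{diff}, $\sup|u_{j+1}-u_j|$ decays faster than any power of $\sigma_j$. So $u_j$ converges in $C^\infty(\T)$.
\end{proof}

The conjugacy preserves Axiom~A.

\begin{lemma}\label{pres}
In Theorem~\ref{C}, suppose that $(1+\eta)^2<2$ and that $\tilde f$ satisfies Axiom~{\rm A}. Then $\hat f$ satisfies Axiom~{\rm A}.
\end{lemma}

\begin{plm}
The maps $\Phi^{\pm1}$ are H\"older with exponent $1/(1+\eta)$. If $\tilde f'(x)\ne0$, it follows that
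\[
|\hat f(\xi)-\hat f(\Phi(x))|\ge\mathrm{const}\cdot|\xi-\Phi(x)|^{(1+\eta)^2}
\]
for $\xi$ near $\Phi(x)$. Since $\hat f$ is $C^2$, the point $\Phi(x)$ is not critical. Hence all critical points of $\hat f$ lie in $\Phi(\Bg(\tilde f))$.

Let $x$ be an attracting periodic point of $\tilde f$ of period $n$. By H\"older continuity, under $\hat f^n$ all points near $\Phi(x)$ stay near it and converge to it exponentially fast. This is impossible if the multiplier has modulus at least one. So $\Phi(x)$ is attracting. The same argument for the local inverses shows that repelling cycles correspond to repelling cycles.

Thus $\T\setminus\Bg(\hat f)$ contains no critical points and only repelling cycles. An Axiom~A map is not conjugate to an irrational rotation, because a homeomorphism cannot expand the whole circle. The lemma now follows from Theorem~\ref{mane}.
\end{plm}

\subsection{Construction of the local perturbation}

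\begin{proof}[Proof of Theorem~\ref{B}]
First let $X=\T$, and put $V=U\cup\Bg(f)$. By (ii), the set of points whose orbits avoid $V$ contains no critical points and only repelling cycles. It is not the whole circle, so it is expanding by Theorem~\ref{mane}. The orbit of a critical point outside $V$ avoids $\Bg(f)$, so its $V$-segment is its $U$-segment. By $(*)$, the set $V$ is admissible.

Lemma~\ref{real} gives an open set $V_0$ with $\overline{V_0}\subset V$ which is admissible for all maps $C^2$ close to $f$. If $V$ contains all critical points of $f$, then $V_0$ contains all critical points of these maps. Choose $\chi\in C^\infty_c(U)$ equal to $1$ near the compact set $\overline{V_0}\setminus\Bg(f)\subset U$. Then
\[
Q=\overline{V_0}\cap\supp(1-\chi)
\]
is a compact subset of $\Bg(f)$. So it lies in the union of the attracting basins of every map $C^1$ close to $f$.

Let $f_0=f+u_0$, where $u_0\in C_c^\infty(U)$ is sufficiently $C^2$ small. We prove the following claim. For the circle it gives the theorem, with $u_0=0$.

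\medskip
\noindent\emph{Claim. There are $C^\infty$ functions $v$ of arbitrarily small $C^s$ norm such that $f_0+\chi v$ satisfies Axiom}~A.
\medskip

We may assume that $f_0$ is not constant. Its critical points in $V_0$ then form a compact proper subset $P$ of $\T$, because the critical points outside $V_0$ are isolated. Choose $\xi\in C_c^\infty(V_0)$ with $\xi'=1$ near $P$. If $-\tau$ is a small regular value of $f_0'$, then all critical points of $f_1=f_0+\tau\xi$ are nondegenerate. Such values exist by Sard's theorem.

Take a finite $r'<r$ which still satisfies the assumed inequality with $s$. By Theorem~\ref{kss}, the map $f_1$ is a $C^{r'}$ limit of smooth Axiom~A maps $\tilde f$. Apply Theorem~\ref{C} to $f_1$, $V_0$ and $r'$, and then apply Lemma~\ref{pres}. We obtain an Axiom~A map $\hat f$ which equals $f_0$ outside $V_0$ and is as $C^s$ close to $f_0$ as we wish.

The map $f_2=f_0+\chi(\hat f-f_0)$ differs from $\hat f$ only on $Q$, and $Q\subset\Bg(\hat f)\cap\Bg(f_2)$. Let $x\notin\Bg(f_2)$. The closure of its $f_2$-orbit misses the open set $\Bg(f_2)$, so $f_2=\hat f$ near this closure. Hence $x\notin\Bg(\hat f)$. Thus $\T\setminus\Bg(f_2)$ is contained in the expanding set of $\hat f$, and the two maps agree near it. So $f_2$ satisfies Axiom~A.

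Let $v$ be a mollification of $\hat f-f_0$. Then $\|v\|_{C^s}\le\|\hat f-f_0\|_{C^s}$, and $f_0+\chi v$ is as $C^1$ close to $f_2$ as we wish. Since Axiom~A is a $C^1$ open condition, the claim follows.

\medskip
Now let $X$ be an interval. Regard it as an arc of $\T$, extend $f$ to a $C^r$ circle map, and replace $U$ by the open set $U\cup(\T\setminus X)$. The hypotheses are preserved, because $X$ is closed and forward invariant. Define $\chi$ as above. We must ensure that the perturbed map sends $X$ into itself.

Choose a nonnegative $\chi_1\in C_c^\infty(U)$ which is positive on $\supp\chi$. Choose a smooth function $\zeta$ which is positive on the preimage of the left endpoint of $X$ and negative on the preimage of the right endpoint. Put $u_0=\tau\chi_1\zeta$ with $\tau>0$ small. Then $f_0(X)\subset X$, and $f_0$ maps the compact set $X\cap\supp\chi$ into the interior of $X$. So if the function $v$ in the claim is small, then $f_0+\chi v$ maps $X$ into $X$. Its restriction to $X$ is the required Axiom~A map.
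\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Assume (ii). By Theorem~\ref{B}, for every $n\ge2$ there is $u_n\in C_c^\infty(U)$ with $\|u_n\|_{C^n}<1/n$ such that $f+u_n$ satisfies Axiom~A. This is (iii), and (iii) implies (i).

Assume (i). The maps $f$ and $f+u$ agree near the closed set $X\setminus U$. A neutral cycle of $f$ in this set would be a neutral cycle of $f+u$, which is impossible. Suppose that the orbit of a critical point $c$ of $f$ avoids $U$. Then $c$ is critical for $f+u$ and has the same orbit. This orbit converges to an attracting cycle of $f+u$, which lies in $X\setminus U$ and is therefore an attracting cycle of $f$. So $c\in\Bg(f)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of the Corollary]
Condition $(*)$ holds for every $U$, and $c\notin\Bg(f)$ by Theorem~\ref{mane}. So (ii) says exactly that $U$ meets the orbit of $c$.
\end{proof}

\section{Appendix}

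The following facts are standard; see \cite{Ahl} and \cite{AIM}. We state them on the cylinder $\mathbb C/\mathbb Z$.

\subsection{The Cauchy transform}

For a function $u$ supported in $\T[1]$, put
\[
\cP u(z)=\int u(\zeta)\cot\pi(z-\zeta)\,d\,\mathrm{area}(\zeta),\qquad \cS u=\partial\cP u .
\]
Then $\db\cP u=u$, and $\cP$ preserves symmetry. By the Calder\'on--Zygmund theorem, $\cS$ is bounded on $L^n$ for $1<n<\infty$.

The kernel of $\cP$ is $O(1+|z-\zeta|^{-1})$, where the distance is taken on the cylinder. If $u$ is supported in $\T[2\sigma]$ and $2<n<\infty$, then integration of this bound and H\"older's inequality give
\begin{equation}\label{P1}
\begin{gathered}
|\cP u|\le C\sigma\log(1/\sigma)\,\|u\|_{L^\infty},\qquad
|\cP u|\le C_n\,\sigma^{1-2/n}\|u\|_{L^n},\\
|\cP u|\le C\,\bigl(\mathrm{area}\{u\ne0\}\bigr)^{1/2}\,\|u\|_{L^\infty}.
\end{gathered}
\end{equation}
We also have
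\begin{equation}\label{P2}
|\cP u(z)-\cP u(z')|\le C\,\|u\|_{L^\infty}\,d\log(1/d)\qquad\text{if }|z-z'|\le d\le1/3 .
\end{equation}

\subsection{Quasiconformal homeomorphisms}

\begin{theorem}[measurable Riemann mapping theorem]\label{mrm}
Let $\mu$ be a symmetric measurable function supported in $\T[1]$, with $\|\mu\|_{L^\infty}$ sufficiently small. Then there is a symmetric quasiconformal homeomorphism $H$ of the cylinder with $\mu_H=\mu$ and
\[
|H-\id-\cP\mu|\le C\|\mu\|_{L^\infty}^2 .
\]
\end{theorem}

Here $H=\id+\cP u$, where $u=\mu+\mu\cS u$. The estimate follows from the bound $\|u-\mu\|_{L^4}\le C\|\mu\|_{L^\infty}^2$.

\begin{theorem}[Mori, Bojarski]\label{boj}
Let $\Phi$ be a $K$-quasiconformal homeomorphism of the cylinder with $|\Phi-\id|\le1$. Then $\Phi^{\pm1}$ are H\"older on $\T[2]$ with exponent $1/K$ and a constant depending only on $K$. For every $n<\infty$ there are $K_n>1$ and $C_n$ such that $\|D\Phi^{\pm1}\|_{L^n(\T[2])}\le C_n$ whenever $K\le K_n$.
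\end{theorem}

We also use that a nonconstant quasiregular map $G$ has $\partial G\ne0$ almost everywhere, that preimages of null sets under $G$ are null, and that the chain rule holds for $u\circ G$ when $u$ is a continuous function in $W^{1,2}_{\rm loc}$.

\begin{thebibliography}{KSvS}

\bibitem[Ahl]{Ahl} L. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, Van Nostrand, 1966.

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\bibitem[ALM]{ALM} A. Avila, M. Lyubich and W. de Melo, Regular or stochastic dynamics in real analytic families of unimodal maps, \emph{Invent. Math.} 154 (2003), 451--550.

\bibitem[BM]{BM} A. Blokh and M. Misiurewicz, Typical limit sets of critical points for smooth interval maps, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 15--45.

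\bibitem[CvS]{CvS} T. Clark and S. van Strien, Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds, arXiv:2304.00883.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 287--343.

\bibitem[Dyn]{Dyn} E. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem[GSS]{GSS} J. Graczyk, D. Sands and G. \'Swi\c atek, Decay of geometry for unimodal maps: negative Schwarzian case, \emph{Ann. of Math.} 161 (2005), 613--677.

\bibitem[GS]{GS} J. Graczyk and G. \'Swi\c atek, Generic hyperbolicity in the logistic family, \emph{Ann. of Math.} 146 (1997), 1--52.

\bibitem[Jak]{Jak} M. Jakobson, Smooth mappings of the circle into itself, \emph{Mat. Sb.} 85 (1971), 163--188.

\bibitem[Koz]{Koz} O. S. Kozlovski, Axiom A maps are dense in the space of unimodal maps in the $C^k$ topology, \emph{Ann. of Math.} 157 (2003), 1--43.

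\bibitem[KSvS]{KSvS} O. Kozlovski, W. Shen and S. van Strien, Density of hyperbolicity in dimension one, \emph{Ann. of Math.} 166 (2007), 145--182.

\bibitem[Lyu]{Lyu} M. Lyubich, Dynamics of quadratic polynomials, I--II, \emph{Acta Math.} 178 (1997), 185--297.

\bibitem[Ma\~n]{Man} R. Ma\~n\'e, Hyperbolicity, sinks and measure in one-dimensional dynamics, \emph{Comm. Math. Phys.} 100 (1985), 495--524; erratum, 112 (1987), 721--724.

\bibitem[dMvS]{dMvS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[Mos]{Mos} J. Moser, A rapidly convergent iteration method and non-linear partial differential equations, I, II, \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966), 265--315, 499--535.

\bibitem[She]{She} W. Shen, On the metric properties of multimodal interval maps and $C^2$ density of Axiom A, \emph{Invent. Math.} 156 (2004), 301--403.

\bibitem[Shi]{Shi} M. Shishikura, On the quasiconformal surgery of rational functions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 1--29.

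\bibitem[Sma]{Sma} D. Smania, Monotonicity of entropy and density of hyperbolicity for $|x|^\ell+c$ with real critical order $\ell>1$, arXiv:2612.28929.

\bibitem[Sul]{Sul} D. Sullivan, Quasiconformal homeomorphisms and dynamics I, \emph{Ann. of Math.} 122 (1985), 401--418.

\end{thebibliography}

\end{document}
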